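# Uniform electron gas: Radiation corrections to all orders in the Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radiation corrections to the free energy of the uniform electron gas are derived through order $1/c^3$, with the Coulomb interaction kept to all orders. The result holds at any nonrelativistic density and temperature at which the gas is a normal unpolarized fluid. The term of order $1/c^3$ is the Lamb shift of the gas. We obtain it as an explicit functional of the pair distribution function, with the plasma frequency in the place of Bethe's mean excitation energy. Its constant is confirmed by a separate calculation with Dirac particles. The leading transverse correlation energy is of order $1/c^2$ and is absent from the random phase approximation. At high density we evaluate it in closed form and find $-0.08077\,(v_F/c)^2$ hartree per electron. A transverse exchange energy of order $(\ln c)/c$, reported earlier, is traced to an incomplete diamagnetic response.

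## I. Introduction

The exchange and correlation energy of the uniform electron gas underlies most density functional calculations. Its Coulomb part is accurately known, but much less is known about the part due to the quantized radiation field. Høye and Lomba [1] studied this part at $T=0$ by mapping the gas onto a dielectric fluid. They gave a closed expression for the transverse exchange energy and computed the transverse correlation energy numerically in the random phase approximation (RPA).

Other treatments start from the Dirac equation. The relativistic exchange energy has long been known [2–4]. The correlation energy was computed in the RPA [5,6], which is still the basis of relativistic correlation functionals [7]. Beyond the RPA there are expansions in the coupling constant [2,8]. For massive fermions the three-loop term has been evaluated numerically [9], and the series for cold dense matter has recently been carried further [10,11]. These expansions require weak Coulomb coupling, so they do not reach metallic densities. There are also formulations that treat the transverse field nonperturbatively [12,13]. We know of no evaluation of the radiation energy of the gas through order $1/c^3$ that retains all Coulomb correlations.

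For light atoms one expands in $1/c$ and treats the Coulomb interaction exactly. Order $1/c^2$ gives the Breit–Pauli energy [14], and order $1/c^3$ gives the formula of Araki and Sucher [15,16]. This formula cannot be applied to the gas as it stands, since it contains a $1/r^3$ interaction whose volume integral diverges.

Here we carry out the expansion for the infinite system. The main result is the Lamb shift of the gas, Eq. (29). The second result is the leading transverse correlation energy at high density, Eq. (16). It is the radiative counterpart of the constant of Onsager, Mittag and Stephen [17].

The derivation has the status usual in bound-state quantum electrodynamics. Omitted diagrams are sorted by power counting, and convergence of the series in the transverse field is not proved. The main published inputs are Eqs. (8) and (13).

Section II collects the properties of the Coulomb gas that are needed, and Sec. III sets up the expansion. The terms of order $1/c^2$ and $1/c^3$ are found in Secs. IV and V. Section VI tests the latter with relativistic dielectric functions, and Sec. VII gives the results and their limits. The integral for the correlation energy is evaluated in the Appendix.

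## II. Correlation functions

We use atomic units with $k_B=1$. The density is $n=k_F^3/3\pi^2$, with $1/k_F=0.52106\,r_s$, and the plasma frequency is $\omega_p=(4\pi n)^{1/2}$. Averages refer to the fully interacting Coulomb gas. The thermodynamic limit is taken before $c\to\infty$.

We assume that the Coulomb gas is homogeneous, isotropic and invariant under spin rotations, and that its magnetic susceptibility is finite. We also assume that its pair distribution function obeys $g(r)-1=O(r^{-3})$. We write $g_0=g(0)$.

For a wave vector along $z$, a transverse component of the current is

$$J=\sum_i\left(p_{ix}+\tfrac{i}{2}k\sigma_{iy}\right)e^{-ikz_i}.\tag{1}$$

Let $C(k,\tau)=\langle J^\dagger(\tau)J\rangle/V$ be its correlation function in imaginary time. Let $\chi(k,\nu)$ be the transform at the Matsubara frequency $\nu$. At $T=0$ the sum $T\sum_\nu$ becomes $\int d\nu/2\pi$. The spectral representation, with a positive measure $\mu_k$, gives

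$$\chi(k,\nu)=\int\frac{\omega^2\,d\mu_k(\omega)}{\omega^2+\nu^2},\qquad C(k,\tau)=C(k,0)-\tfrac12M(k)|\tau|+\cdots,\tag{2}$$

where $M=\int\omega^2d\mu_k=\langle[J^\dagger,[H,J]]\rangle/V$. With $\phi$ the potential energy of an electron in the background, the commutators give

$$M=n\langle p_x^2\rangle k^2+\frac{nk^4}{4}+\frac1V\Big\langle\sum_i\partial_x^2\phi(\mathbf r_i)+\sum_{i\ne j}(1-\cos kz_{ij})\,\partial_x^2\frac1{r_{ij}}\Big\rangle.\tag{3}$$

This is the transverse form of the familiar third-moment sum rule. For a uniform background the last term equals $n^2\int(g-1)(1-\cos kz)\,\partial_x^2r^{-1}\,d^3r$. Hence $M=O(k^2)$ for small $k$.

Gauge invariance and the finite susceptibility give $\chi(k,0)=n+O(k^2)$. By Eq. (2) there is then a constant $b$ such that, for small $k$,

$$0\le\chi(k,\nu)\le\min\left(n+bk^2,\ bk^2/\nu^2\right).\tag{4}$$

These bounds hold at any Coulomb coupling. They take the place of the RPA in what follows.

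## III. Radiating interaction

In the Coulomb gauge, with $\mathbf a=\mathbf A/c$, the electrons couple to the field through $\int(\mathbf J\cdot\mathbf a+\frac12\hat n\,a^2)\,d^3r$. The propagator of $\mathbf a$, in frequency and in imaginary time, is

$$\frac{4\pi P_{\alpha\beta}}{\nu^2+c^2k^2},\qquad D_{\alpha\beta}(k,\tau)=\frac{2\pi}{ck}\,e^{-ck|\tau|}P_{\alpha\beta}.\tag{5}$$

Here $P_{\alpha\beta}$ is the transverse projector, and the second form holds for $ck\gg T$. After the trace over the electrons, the vertices of the field are the exact connected correlation functions of the Coulomb gas. The diagrams with a single photon loop sum to the free energy density

$$f_{\rm ring}=\int\frac{d^3k}{(2\pi)^3}\,T\sum_\nu\ln\left[1+\frac{4\pi\,(n-\chi)}{\nu^2+c^2k^2}\right].\tag{6}$$

Following the atomic calculation [14,16], we divide the photons at an energy $\epsilon$, that is, at the wave number $\kappa=\epsilon/c$. We let $c\to\infty$ at fixed $\epsilon$, and then let $\epsilon\to\infty$.

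Each loop with $k<\kappa$ carries a phase-space factor $\kappa^3\propto c^{-3}$. Through order $c^{-3}$ these photons therefore enter only through Eq. (6). A second such loop costs another factor $c^{-3}$, and the exchange of a photon with $k>\kappa$ costs $c^{-2}$.

For $k>\kappa$ the photon lines are short in time. By Eq. (5), a cluster of $L$ lines joining $N$ vertices is of order $c^{-(L+N-1)}$. Only three clusters are larger than $c^{-4}$.

1. One line closed on an $a^2$ vertex. This shifts the rest mass.
2. One line between two currents.
3. Two lines between two $a^2$ vertices. This is of order $c^{-3}$.

Higher clusters are enhanced near $k=\kappa$. There they reproduce the tail of Eq. (6) and give $c^{-3}$ times negative powers of $\epsilon$, which vanish in the limit.

For the second cluster, the time integral of Eqs. (2) and (5) gives

$$\int_{k>\kappa}\frac{d^3k}{(2\pi)^3}\left[-\frac{4\pi\,C(k,0)}{c^2k^2}+\frac{2\pi M(k)}{c^3k^3}\right].\tag{7}$$

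The one-electron part of $C$ and the first two terms of Eq. (3) belong to the self-energy of a free electron. They are absorbed in the physical mass.

Wave numbers $k\sim c$, where the electrons are relativistic, add contact interactions. Their coefficients do not depend on the state, so they can be taken from the theory of atoms. Consider electrons in a fixed positive charge density $\rho$, with all distances small compared with $1/\kappa$. The complete effective Hamiltonian of order $c^{-3}$, apart from photons with $k<\kappa$, is $H_3/c^3$ with [15,16,18]

$$H_3=\frac43\left(\frac{19}{30}+\ln\frac{c^2}{2\epsilon}\right)\sum_i\rho(\mathbf r_i)+\sum_{i<j}\left[\left(\frac{164}{15}-\frac{14}3\ln c\right)\delta(\mathbf r_{ij})-\frac7{6\pi}\mathcal P\frac1{r_{ij}^3}\right].\tag{8}$$

Here $\mathcal P r^{-3}=\lim_{d\to0}[\theta(r-d)r^{-3}+4\pi(\gamma+\ln d)\delta(\mathbf r)]$, and $\gamma$ is Euler's constant. In an atom the photons with $k<\kappa$ replace $\ln2\epsilon$ by the Bethe logarithm, which gives the formula in its usual form. We have left out spin-orbit and tensor terms, since their averages vanish in the gas.

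Equation (8) includes vacuum polarization, by which two charges interact through $\frac4{15}q_1q_2\delta(\mathbf r)$. In the gas this also acts within the background. It adds $\frac2{15}n^2$ to the coefficient of $c^{-3}$.

The free energy density of the gas and the field thus has the form

$$f=f_C+\frac{f_{2L}+f_{2T}}{c^2}+\frac{f_3}{c^3}+o(c^{-3}),\tag{9}$$

where $f_C$ belongs to the Coulomb gas and $f_3$ may contain $\ln c$.

## IV. Energies of order $1/c^2$

At this order we need the average of the Breit–Pauli Hamiltonian [14]. Its kinetic and Darwin terms do not involve radiation and give

$$f_{2L}=-\tfrac18n\langle p^4\rangle+\tfrac\pi2n^2(1-g_0).\tag{10}$$

The transverse part is the first term of Eq. (7), extended to all $k$. Two electrons at contact form a singlet, so the spin current contributes $\pi n^2g_0$. With $C_o$ the orbital part of $C(k,0)$,

$$f_{2T}=\pi n^2g_0-\int\frac{d^3k}{(2\pi)^3}\frac{4\pi}{k^2}\left[C_o(k)-n\langle p_x^2\rangle\right].\tag{11}$$

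In the rest of this section $T=0$.

### A. Exchange energy

For free electrons $g_0=\frac12$. The bracket in Eq. (11) is $-2\int p_x^2\,d^3p/(2\pi)^3$, taken over the overlap of two Fermi spheres a distance $k$ apart. The orbital term is then $\frac34\pi n^2$, and

$$f_{2T}^{\,\rm ex}=\tfrac54\pi n^2.\tag{12}$$

This is the known result [2–4]. The ratio of transverse to Coulomb exchange is $-\frac59(k_F/c)^2$.

A much larger value was found in Ref. [1]. The polarization correlations used there amount to Eq. (6) with $n-\chi$ replaced by $\chi_0(k,0)-\chi_0(k,\nu)$, where $\chi_0$ is the orbital response of free electrons. But $\chi_0(k,0)$ equals $n$ only at $k=0$. The difference is the Landau diamagnetism.

To first order, the mass shift $2\pi n/ck$ per mode is then replaced by $2\pi\chi_0(k,0)/ck$. For large $k$ one has $\chi_0(k,0)\simeq4nk_F^2/5k^2$, and the frequency dependent term cuts the integral off at $k\sim c$. The outcome is

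$$\frac{4nk_F^2}{5\pi c}\ln\frac{c}{k_F},$$

which is precisely the leading term of Ref. [1]. It disappears when the full diamagnetic response is kept and the mass is renormalized.

### B. Correlation energy

The rest of Eq. (11) is a correlation energy of order $c^{-2}$. The RPA has no such term. Rings that mix Coulomb and transverse lines vanish by symmetry, and rings with two or more transverse lines start at order $c^{-3}$.

We evaluate Eq. (11) to first order in $r_s$. The contact value is known [19]:

$$g_0=\frac12-\frac{\pi^2+6\ln2-3}{5\pi k_F}+o(r_s).\tag{13}$$

The orbital part is the cross term of second-order perturbation theory in the Coulomb and orbital interactions. Let two electrons scatter from $\mathbf p_1,\mathbf p_2$ to $\mathbf p_3=\mathbf p_1+\mathbf q$ and $\mathbf p_4=\mathbf p_2-\mathbf q$. Put $\mathbf q'=\mathbf p_3-\mathbf p_2$, so that the excitation energy is $\mathbf q\cdot\mathbf q'$.

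The orbital amplitude is $-4\pi w/c^2q^2$. Here $w=\mathbf p_1^\perp\cdot\mathbf p_2^\perp$, and $\perp$ denotes the part normal to $\mathbf q$. The direct term vanishes when $\mathbf p_1$ is averaged around $\mathbf q$. The exchange term adds to $f_{2T}$

$$-\frac{2(4\pi)^2}{(2\pi)^9}k_F^5\,I[w],\qquad I[w]=\int d^3p_1\,d^3p_2\,d^3q\;\frac{w\,n_1n_2(1-n_3)(1-n_4)}{q^2q'^2\;\mathbf q\cdot\mathbf q'}.\tag{14}$$

Momenta in $I$ are in units of $k_F$, and $n_i=\theta(1-p_i)$. The factor 2 counts the two orders of the interactions. In the Appendix we show that

$$I[w]=\frac{16\pi^3}{45}\left[2\pi^2\ln2-9\zeta(3)-\frac{\pi^2}2+3\right].\tag{15}$$

Equations (11) and (13)–(15) give the transverse correlation energy per electron at order $c^{-2}$, as $r_s\to0$:

$$\boxed{\;\varepsilon_{Tc}=-\frac{(2\pi^2+6)\ln2+\frac12\pi^2-9\zeta(3)}{15\pi^2}\,\frac{k_F^2}{c^2}=-0.08077\,\frac{k_F^2}{c^2}.\;}\tag{16}$$

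## V. Energy of order $1/c^3$

### A. Long wavelengths

For $k<\kappa$ we use Eq. (6) and add the free energy of the free photons. We subtract the rest mass shift and the part already counted at order $c^{-2}$, where $C(k,0)=T\sum_\nu\chi$. With $X=\nu^2+c^2k^2$ this gives

$$f_<=\int_{k<\kappa}\frac{d^3k}{(2\pi)^3}\left\{2T\ln\left(1-e^{-ck/T}\right)-\frac{\omega_p^2}{2ck}+T\sum_\nu B\right\},\tag{17}$$

$$B=\ln\left[1+\frac{4\pi(n-\chi)}X\right]+\frac{4\pi\chi}{c^2k^2}.$$

With $Y=4\pi\chi/(X+\omega_p^2)$ one has the identity

$$B=\ln\left(1+\frac{\omega_p^2}X\right)+\left[\ln(1-Y)+Y\right]+\frac{4\pi\chi\,(\nu^2+\omega_p^2)}{c^2k^2\,(X+\omega_p^2)}.\tag{18}$$

By Eq. (4), $1-Y\ge(c^2-4\pi b)k^2/(X+\omega_p^2)$. Also $|\ln(1-Y)+Y|\le Y^2/(1-Y)$. So the last two terms of Eq. (18) are both bounded by a constant times $\chi/c^2k^2$.

Equation (4) further shows that $T\sum_{\nu\ne0}\chi=O(k)$, and the same holds for the integral at $T=0$. These two terms therefore contribute $O(\kappa^2/c^2)=O(c^{-4})$. Only the first term of Eq. (18) remains, whatever the Coulomb coupling.

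At $T>0$ the frequency $\nu=0$ must be treated separately. There $n-\chi=O(k^2)$, so that $B=\omega_p^2/c^2k^2+O(c^{-2})$.

Now put $q=ck$ and $\Omega=(q^2+\omega_p^2)^{1/2}$, and use

$$T\sum_\nu\ln\left(1+\frac{\omega_p^2}{\nu^2+q^2}\right)=\Omega-q+2T\ln\frac{1-e^{-\Omega/T}}{1-e^{-q/T}}.$$

Then $c^3f_<$ tends to

$$f_{3<}=\int_0^\epsilon\frac{q^2dq}{2\pi^2}\left\{\Omega-q-\frac{\omega_p^2}{2q}+2T\ln\left(1-e^{-\Omega/T}\right)+T\left[\frac{\omega_p^2}{q^2}-\ln\left(1+\frac{\omega_p^2}{q^2}\right)\right]\right\}.$$

For large $\epsilon$ this becomes

$$f_{3<}=n^2\left[\frac14-\ln\frac{2\epsilon}{\omega_p}\right]+f_{\rm th},\tag{19}$$

$$f_{\rm th}=\frac{T\omega_p^3}{6\pi}+\frac T{\pi^2}\int_0^\infty q^2\ln\left(1-e^{-\Omega/T}\right)dq.\tag{20}$$

The integral in Eq. (20) is the familiar free energy of plasma photons. The first term arises because static magnetic fields are not screened.

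### B. Short wavelengths

Equation (8) assumes $\kappa r\ll1$, which fails for distant pairs in the gas. By Sec. III, only two interactions of order $c^{-3}$ act at a distance. We recompute both for arbitrary $\kappa r$, omitting the common factor $c^{-3}$.

The first is the retardation term of Eq. (7), with the pair part of Eq. (3). For $r\ne0$ one has $P_{\alpha\beta}\partial_\alpha\partial_\beta r^{-1}=-2P_2(\hat{\mathbf k}\cdot\hat{\mathbf r})/r^3$, where $P_2$ is the Legendre polynomial. The average over the direction of $\mathbf k$ gives spherical Bessel functions, and the pair potential is

$$U_1(r)=-\frac2{\pi r^3}\int_\kappa^\infty j_2(kr)\frac{dk}k=-\frac2{\pi r^3}\,\frac{j_1(\kappa r)}{\kappa r}.\tag{21}$$

Choose a distance $R\ll1/\kappa$ that is large compared with the range of $g-1$. Then

$$\int_{r>R}U_1\,d^3r=\frac83\left[\ln\kappa R+\gamma-\frac43\right].\tag{22}$$

The second is the exchange of two photons, $-\frac12\int D_{\alpha\beta}(\mathbf r,\tau)^2\,d\tau$. Let the photons have wave vectors $\mathbf k$ and $\mathbf k'=\mathbf q-\mathbf k$, at an angle $\vartheta$. The Fourier transform of the pair potential is

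$$\hat U_2(q)=-4\pi^2\int_{k,k'>\kappa}\frac{d^3k}{(2\pi)^3}\,\frac{2-\sin^2\vartheta}{kk'(k+k')}.\tag{23}$$

We impose a temporary cutoff $k+k'<2\Lambda$. At $q=0$ the result is $\hat U_2(0)=-2\ln(\Lambda/\kappa)$.

For $q\gg\kappa$ put $k+k'=qs$ and $k-k'=qt$. Then

$$\hat U_2(q)=-\frac12\int_1^{2\Lambda/q}\frac{ds}s\int_{-1}^1dt\,(2-\sin^2\vartheta),\qquad\sin^2\vartheta=\frac{4(s^2-1)(1-t^2)}{(s^2-t^2)^2}.$$

Expansion in $t^2$ turns the double integral of $\sin^2\vartheta$ into

$$\sum_{l\ge0}\frac{8}{(l+2)(2l+1)(2l+3)}=\frac{16}3(1-\ln2).$$

Hence

$$\hat U_2(q)=-2\ln(2\Lambda/q)+\tfrac83(1-\ln2).\tag{24}$$

This corresponds to $U_2=-1/2\pi r^3$ for $\kappa r\ll1$. In that range $U_1+U_2=-7/6\pi r^3$, in agreement with Eq. (8).

To integrate $U_2$ over $r>R$ we write

$$\int_{r>R}U_2\,d^3r=\hat U_2(0)-\hat U_2(q)+\int U_2\left[j_0(qr)-\theta(R-r)\right]d^3r.$$

The cutoff $\Lambda$ cancels. In the last integral we may let $\kappa\to0$, and it equals $-2(1-\gamma-\ln qR)$. So

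$$\int_{r>R}U_2\,d^3r=2(\ln\kappa R+\gamma)-\tfrac{14}3(1-\ln2).\tag{25}$$

Now we average Eq. (8), with $\rho=n$ and pair density $n^2g/2$, over $r<R$. A partial integration gives

$$\frac1{4\pi}\int_{r<R}g\,\mathcal P\frac1{r^3}\,d^3r=\ln R+\gamma g_0-\int_0^\infty g'(r)\ln r\,dr.\tag{26}$$

For $r>R$ we put $g=1$ and use Eqs. (22) and (25). With the vacuum polarization of the background included,

$$\begin{aligned}\frac{f_{3>}}{n^2}={}&\frac43\left(\frac{19}{30}+\ln\frac c{2\kappa}\right)+\frac2{15}+g_0\left(\frac{82}{15}-\frac73\ln c\right)\\&-\frac73\left[\ln R+\gamma g_0-\int_0^\infty g'\ln r\,dr\right]+\frac73\left(\ln2\kappa R+\gamma\right)-\frac{37}9.\end{aligned}\tag{27}$$

The distance $R$ cancels. Since $\int_0^\infty g'dr=1-g_0$, what remains is

$$\frac{f_{3>}}{n^2}=\frac73\int_0^\infty g'\ln(e^\gamma cr)\,dr+\frac{82}{15}g_0+\ln\frac{2\epsilon}{c^2}-\frac{47}{15}.\tag{28}$$

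In the sum of Eqs. (19) and (28) the energy $\epsilon$ cancels too, and we obtain

$$\boxed{\;f_3=n^2\left[\ln\frac{\omega_p}{c^2}+\frac73\int_0^\infty g'(r)\ln(e^\gamma cr)\,dr+\frac{82}{15}\,g_0-\frac{173}{60}\right]+f_{\rm th}.\;}\tag{29}$$

## VI. Relativistic dielectric functions

The constant in Eq. (29) collects terms of several origins, so an independent test is useful. Consider particles with the charge, mass and spin of the electron that are distinguishable, uncorrelated and at rest. Then $g=1$.

The coefficient $\frac{164}{15}$ in Eq. (8) is the singlet value of $\frac{164}{15}-\frac{10}3S(S+1)$ [20]. Its spin average is $\frac{89}{15}$. For this system, at $T=0$, our derivation therefore predicts

$$\frac{f_3}{n^2}=\ln\frac{\omega_p}{c^2}+\frac{89}{30}-\frac{173}{60}=\ln\frac{\omega_p}{c^2}+\frac1{12}.\tag{30}$$

The same quantity can be found without Eq. (8). One-photon exchange is cancelled by the background, and what remains at this order is the ring sum of the relativistic theory.

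In this section we measure $k$ in units of $c$ and $\nu$ in units of $c^2$. We put $Q^2=\nu^2+k^2$ and $\eta=\omega_p/c^2$. For Dirac particles at rest, the transverse polarization and the longitudinal dielectric function are [3]

$$\Pi_T=\frac{4\eta^2\nu^2}{4\nu^2+Q^4},\qquad\varepsilon_L=1+\frac{4\eta^2}{4\nu^2+Q^4}.\tag{31}$$

Energy densities are quoted in units of $c^5\eta^4/16\pi^2=n^2/c^3$.

The transverse rings give $\int[\ln(1+\Pi_T/Q^2)-\Pi_T/Q^2]\,d^4Q/(2\pi)^4$. We divide the integral at $Q_0$, with $\eta\ll Q_0\ll1$. In the inner part $\Pi_T=\eta^2$, and the result is $-\frac14-\ln(Q_0/\eta)$. In the outer part only the quadratic term is needed. With $\nu=Q\cos\varphi$, the radial integral gives $\frac12-\ln(2|\cos\varphi|/Q_0)$. The average of $\ln(2|\cos\varphi|)$ over the sphere in four dimensions is $-\frac12$. The transverse total is therefore

$$\ln\eta+\tfrac34.\tag{32}$$

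The longitudinal ring is $-\frac14\int(\varepsilon_L-1)^2d^4Q/(2\pi)^4$. Its poles lie at $\nu=\pm i(\sqrt{1+k^2}\pm1)$, and the frequency integral leaves

$$-\int\frac{(4+5k^2)\,dk}{k^4(1+k^2)^{3/2}}=-\left[\frac{2k^4+k^2-4}{3k^3\sqrt{1+k^2}}\right].\tag{33}$$

The lower limit gives only odd powers of $k$. These belong to the nonrelativistic ring sum and its corrections in $1/c^2$. The upper limit gives $-\frac23$.

The sum of the two parts is $\ln\eta+\frac34-\frac23=\ln\eta+\frac1{12}$, in exact agreement with Eq. (30).

## VII. Results

Equations (9)–(11), (20) and (29) give the free energy through order $c^{-3}$. They apply for $k_F\ll c$ and $T\ll c^2$, with no restriction on the Coulomb coupling within the normal fluid phase.

The Lamb shift (29) depends on the correlations only through $g(r)$, for which accurate representations exist at metallic densities [21]. No sum over excited states is needed, unlike for atoms. Its dependence on $c$ is $n^2(\frac13-\frac73g_0)\ln c$.

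Equation (32) is also the leading transverse correlation energy of the relativistic RPA, because the Fermi motion enters the rings only at higher order in $1/c$. The coefficient of $\ln\omega_p$, which is the ring logarithm of Ref. [2], is thus unchanged by Coulomb correlations. The RPA misses the larger term of order $c^{-2}$, as well as all dependence on $g$.

At $T=0$ and high density, $g=1-\frac92[j_1(k_Fr)/k_Fr]^2$. The Mellin transform of $j_1^2$ then gives

$$\int_0^\infty g'\ln(e^\gamma cr)\,dr=\frac12\ln\frac{c}{2k_F}+\frac78.$$

For $1/c\ll r_s\ll1$ the corrections are therefore fully explicit:

$$\frac{f_{2T}}{c^2}=\frac{\pi n^2}{c^2}\left[\frac54-0.3966\,r_s+\cdots\right],\tag{34}$$

$$\frac{f_3}{c^3}=\frac{n^2}{c^3}\left[\ln\frac{\omega_p}{c^2}+\frac76\ln\frac c{2k_F}+\frac{227}{120}+\cdots\right].\tag{35}$$

Correlation thus reduces the transverse energy by about $0.32\,r_s$ of its exchange value. We have not evaluated the orbital integral in Eq. (11) beyond this order. At metallic densities it requires the equal-time function $C_o(k)$ of the Coulomb gas.

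The exchange energy itself is far smaller than the estimate of Ref. [1]. At $r_s=2$ that estimate is about $0.05$ of the Coulomb exchange in magnitude, while Eq. (12) gives $2.7\times10^{-5}$.

For $T\gg\omega_p$ the standard expansion of the integral in Eq. (20) gives

$$f_{\rm th}=-\frac{\pi^2T^4}{45}+\frac{\pi nT^2}3-n^2\left[\ln\frac{\omega_p}{4\pi T}+\gamma-\frac34\right]+\cdots.\tag{36}$$

The first term is the black-body free energy, and the second is the known thermal shift of free electrons [22]. The terms in $\omega_p^3$ have cancelled, and $\ln\omega_p$ cancels against Eq. (29). At the other extreme, for $T\lesssim k_F\omega_p/c$, the first term of Eq. (20) is no larger than the omitted terms. It should not be used for the entropy in that range.

## Summary

We have obtained the radiation corrections of the uniform electron gas through order $1/c^3$ without expanding in the Coulomb interaction. A sum rule and gauge invariance fix the contribution of long wavelengths, and this removes the divergence that the atomic formula has in an infinite system. The resulting Lamb shift, Eq. (29), is an explicit functional of the pair distribution function. The leading transverse correlation energy lies outside the RPA, and its high-density limit is the closed expression (16).

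## Appendix

We evaluate $I[w]$ of Eq. (14). The same steps give $I[1]$, the integral of Ref. [17], which serves as a check.

Put $\mathbf p_3=\mathbf p$, $\mathbf q=r\mathbf u$ and $\mathbf q'=r'\mathbf u'$. Here $\mathbf u$ and $\mathbf u'$ are unit vectors at an angle $\theta$, and $r,r'$ run over all real values. Then

$$\mathbf p_1=\mathbf p-r\mathbf u,\qquad\mathbf p_2=\mathbf p-r'\mathbf u',\qquad\mathbf p_4=\mathbf p-r\mathbf u-r'\mathbf u'.$$

The measure, with the denominator included, becomes $d^3p\,d\mathbf u\,d\mathbf u'\,dr\,dr'/(4rr'\cos\theta)$.

The four momenta share their component $z$ normal to $\mathbf u$ and $\mathbf u'$. They lie in a plane that cuts the Fermi sphere in a disc of radius $\sqrt{1-z^2}$. In this plane take $x$ along $\mathbf u$ and $y$ normal to it, so that $w=z^2+y_1y_2$. Scale the disc to the unit disc $\mathcal D$ and define

$$W_m=\int d^2p\int\frac{dr}r\frac{dr'}{r'}\,(y_1y_2)^m\,n_1n_2(1-n_3)(1-n_4),\qquad m=0,1.\tag{A1}$$

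Both functions are odd in $\psi=\pi/2-\theta$. The $z$ integrals of $1-z^2$, $z^2(1-z^2)$ and $(1-z^2)^2$ are $\frac43$, $\frac4{15}$ and $\frac{16}{15}$. Therefore

$$I[1]=\frac{16\pi^2}3\int_0^{\pi/2}W_0\cot\psi\,d\psi,\qquad I[w]=\frac{16\pi^2}{15}\int_0^{\pi/2}(W_0+4W_1)\cot\psi\,d\psi.\tag{A2}$$

The integrand of $I[1]$ is positive and $|w|\le1$. We may therefore impose $|r|,|r'|>\delta$, expand the Pauli factors, and let $\delta\to0$.

The interchange $1\leftrightarrow3$, $2\leftrightarrow4$ reverses $r$ and preserves $y_1y_2$. So the term $n_1n_2n_3n_4$ vanishes. The interchange $1\leftrightarrow2$, $3\leftrightarrow4$ shows that the terms with $n_3$ and $n_4$ are equal. Let $\Theta$ be the indicator function of $\mathcal D$, and let $\mathcal H_{\mathbf u}G(\mathbf p)=\mathrm{PV}\!\int G(\mathbf p-r\mathbf u)\,dr/r$. Then

$$W_m=\int d^2p\,(1-2\Theta)\,\mathcal H_{\mathbf u}(y^m\Theta)\,\mathcal H_{\mathbf u'}(y^m\Theta).\tag{A3}$$

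In Fourier space $\mathcal H_{\mathbf u}$ multiplies by $-i\pi\,\mathrm{sgn}(\boldsymbol\xi\cdot\mathbf u)$. The squared transform of $\Theta$ is isotropic, and that of $y\Theta$ has the angular factor $\xi_y^2/\xi^2$. The squared norms of the two functions are $\pi$ and $\pi/4$. By Parseval's formula, the part of Eq. (A3) taken over the whole plane is $2\pi^2\psi$ for $m=0$ and $\frac12\pi^2(\psi-\sin\psi\cos\psi)$ for $m=1$.

Inside the disc put $h=\sqrt{1-y^2}$ and $\ell=\operatorname{artanh}(x/h)$. Primes will denote the same functions in the frame of $\mathbf u'$. Integration along chords gives

$$\mathcal H_{\mathbf u}(y^m\Theta)=2y^m\ell,\qquad\mathcal H_{\mathbf u'}\Theta=2\ell',\qquad\mathcal H_{\mathbf u'}(y\Theta)=2(y\ell'-h'\sin\theta).$$

Hence

$$W_0=2\pi^2\psi-8F,\qquad W_1=\tfrac12\pi^2(\psi-\sin\psi\cos\psi)-8\Phi,\tag{A4}$$

$$F=\int_{\mathcal D}\ell\,\ell',\qquad\Phi=\int_{\mathcal D}y\ell\,(y\ell'-h'\sin\theta).$$

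We find $F$ and $\Phi$ from differential equations in $\theta$. Put $s_1=y/h$ and $s_2=(2y^2-1)/h$. Direct differentiation gives

$$\partial_\theta\ell'=s_1',\qquad\partial_\theta(y\ell'-h'\sin\theta)=s_2'\cos\theta.\tag{A5}$$

Under an integral over $\mathcal D$, a derivative $\partial_\theta$ of a primed factor can be moved to the unprimed factor as $\mathcal L=x\partial_y-y\partial_x$. We need

$$\mathcal L\ell=-s_1,\qquad\mathcal L(y\ell)=x\ell-h-s_2,\qquad\mathcal L(x\ell-h)=-y\ell.\tag{A6}$$

With $y=\cos\alpha$ and $y'=\cos\beta$, the disc becomes the rectangle $|\alpha-\beta|\le\theta\le\alpha+\beta\le2\pi-\theta$. Its area element is $hh'\,d\alpha\,d\beta/\sin\theta$. For $l=1,2$ this gives

$$Z_l=\int_{\mathcal D}s_ls_l'=\frac1{\sin\theta}\int\cos l\alpha\,\cos l\beta\,d\alpha\,d\beta=\frac{2\psi\sin l\theta}{l\sin\theta}.\tag{A7}$$

Thus $Z_1=2\psi$ and $Z_2=2\psi\sin\psi$.

Let a dot denote $d/d\theta$. Equations (A5)–(A7) give $\ddot F=-2\psi$. By parity in $x$, $\dot F=0$ at $\theta=0$ and $F=0$ at $\theta=\pi/2$. So

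$$F=\tfrac14\pi^2\psi-\tfrac13\psi^3,\qquad W_0=\tfrac83\psi^3.\tag{A8}$$

Likewise $\dot\Phi=K\cos\theta$ with $K=\int_{\mathcal D}y\ell\,s_2'$, and

$$\ddot K+K=-\dot Z_2=2\sin\psi+2\psi\cos\psi.$$

By parity, $K$ vanishes at $\theta=0$ and at $\theta=\pi/2$. The unique solution is

$$K=\tfrac12\left(\psi^2-\tfrac14\pi^2\right)\sin\psi-\tfrac12\psi\cos\psi.\tag{A9}$$

Equation (A4) now gives $dW_1/d\psi=4\psi^2\sin^2\psi-2\psi\sin2\psi$. Since $W_1$ is odd,

$$W_1=\tfrac23\psi^3-\psi^2\sin2\psi.\tag{A10}$$

The remaining integrals are

$$\int_0^{\pi/2}\psi^3\cot\psi\,d\psi=\frac{\pi^3}8\ln2-\frac{9\pi}{16}\zeta(3),\qquad\int_0^{\pi/2}\psi^2\sin2\psi\,\cot\psi\,d\psi=\frac{\pi^3}{24}-\frac\pi4.$$

Inserted in Eq. (A2), they give Eq. (15). They also give $3I[1]/32\pi^5=\frac16\ln2-3\zeta(3)/4\pi^2$, which is the second-order Coulomb exchange energy per electron of Ref. [17].

## References

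[1] J. S. Høye and E. Lomba, arXiv:1912.04271.

[2] I. A. Akhiezer and S. V. Peletminskii, Sov. Phys. JETP **11**, 1316 (1960).

[3] B. Jancovici, Nuovo Cimento **25**, 428 (1962).

[4] A. K. Rajagopal, J. Phys. C **11**, L943 (1978); A. H. MacDonald and S. H. Vosko, J. Phys. C **12**, 2977 (1979).

[5] M. V. Ramana and A. K. Rajagopal, Phys. Rev. A **24**, 1689 (1981).

[6] A. Facco Bonetti, E. Engel, R. M. Dreizler, I. Andrejkovics, and H. Müller, Phys. Rev. A **58**, 993 (1998).

[7] J. Paquier and J. Toulouse, arXiv:2102.07761.

[8] B. A. Freedman and L. D. McLerran, Phys. Rev. D **16**, 1147 (1977).

[9] A. Kurkela, P. Romatschke, and A. Vuorinen, arXiv:0912.1856.

[10] T. Gorda *et al.*, arXiv:2204.11893.

[11] S. Abreu, M. Delto, and A. Kurkela, arXiv:2612.26762.

[12] P. R. Buenzli, Ph. A. Martin, and M. D. Ryser, arXiv:quant-ph/0701192.

[13] A. Marini, K. Wu, and R. Reho, arXiv:2608.21211.

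[14] H. A. Bethe and E. E. Salpeter, *Quantum Mechanics of One- and Two-Electron Atoms* (Springer, Berlin, 1957).

[15] H. Araki, Prog. Theor. Phys. **17**, 619 (1957); J. Sucher, Phys. Rev. **109**, 1010 (1958).

[16] K. Pachucki, J. Phys. B **31**, 5123 (1998).

[17] L. Onsager, L. Mittag, and M. J. Stephen, Ann. Phys. (Leipzig) **18**, 71 (1966).

[18] V. A. Yerokhin, V. Patkóš, and K. Pachucki, arXiv:2107.06134, Eq. (88). For many electrons see J. G. Balcerzak, M. Lesiuk, and R. Moszynski, arXiv:1710.02468.

[19] D. J. W. Geldart, Can. J. Phys. **45**, 3139 (1967); J. C. Kimball, Phys. Rev. B **14**, 2371 (1976).

[20] A. M. Frolov, arXiv:1404.6322.

[21] P. Gori-Giorgi and J. P. Perdew, Phys. Rev. B **66**, 165118 (2002).

[22] G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. Lett. **55**, 2273 (1985).
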